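\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\No}{(\mathcal{N}_0)}
\newcommand{\Ni}{(\mathcal{N}_1)}

\begin{document}

\title{Lie groups quasi-isometric to CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which connected Lie groups are quasi-isometric to a CAT(0) space. We obtain two necessary algebraic conditions; the first is read on asymptotic cones, and the second is invisible there. For triangulable groups that are algebraic or have a metabelian exponential radical, we show that these conditions are also sufficient. The answer differs from the classification of homogeneous Hadamard manifolds.
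\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group, endowed with a left-invariant Riemannian metric. The groups for which this metric can be chosen with negative curvature were described by Heintze \cite{He}, and the case of nonpositive curvature was treated by Azencott and Wilson \cite{AW}. In the large-scale geometry of Gromov \cite{Gr}, the natural question allows singular spaces and forgets the group action: \emph{when is $G$ quasi-isometric to a CAT(0) space?} The following is known.

\begin{itemize}
\item One can suppose that $G$ is \emph{triangulable}, that is, a closed connected group of real upper triangular matrices \cite[Lemma 6.7]{Cor08}.
\item If $G$ is triangulable and nilpotent, it has to be abelian (Pauls \cite{Pau}).
\item The Dehn function has to be at most quadratic. This excludes SOL and the other groups with exponential Dehn function, which are characterized in \cite{CT}.
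\item The answer is positive when $G$ is Gromov-hyperbolic, see \cite{CCMT}.
\end{itemize}

From now on $G$ is triangulable. Let $R$ be its exponential radical, the stable term of the descending central series, and set $k=\dim G/R$. Fix a Cartan subalgebra $\ka$ of $\g$. Then $\g=\kr+\ka$, and $\kr=\bigoplus\kr_\lambda$ is the sum of the generalized weight spaces of $\ka$. By a \emph{weight} we always mean a linear form $\lambda$ on $\ka$ with $\kr_\lambda\neq0$.

Let $\No$ be the class of those $G$ such that $G/R$ is abelian and
\begin{enumerate}
\item[(a)] some $H_0\in\ka$ satisfies $\lambda(H_0)>0$ for every weight $\lambda$.
\end{enumerate}
In this case $\ka\cap\kr=0$, so $G=R\rtimes A$ with $A\simeq\R^k$, and we identify $A$ with $\ka$. Let $\Ni$ be the class of groups in $\No$ such that moreover
\begin{enumerate}
\item[(b)] for every weight $\lambda$, the kernel of $\lambda$ centralizes $\kr_\lambda$.
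\end{enumerate}

\begin{thm}\label{main}
Let $G$ be a triangulable group with exponential radical $R$.
\begin{enumerate}
\item If $G$ is quasi-isometric to a CAT(0) space, then $G$ is in $\Ni$.
\item If $G$ is in $\Ni$ and $R$ is metabelian, then $G$ acts continuously, properly and cocompactly by isometries on a proper CAT(0) space.
\end{enumerate}
\end{thm}

In (1), the space is arbitrary: it need not be proper and carries no action.

\begin{cor}\label{cor}
Suppose that $R$ is metabelian (for instance, that $G$ has derived length at most $3$), or that $G$ is the unit component of a real algebraic group of upper triangular matrices. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is quasi-isometric to a CAT(0) space;
\item[(ii)] $G$ acts properly and cocompactly on a proper CAT(0) space;
\item[(iii)] $G$ is in $\Ni$.
\end{itemize}
\end{cor}

One case is left open: we do not know whether a group in $\Ni$ is quasi-isometric to a CAT(0) space when $R$ is not metabelian and the action of $A$ is not diagonalizable.

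The conditions of Azencott and Wilson are stronger than (a) and (b). Thus Theorem \ref{main}(2) provides cocompact CAT(0) spaces for groups with no left-invariant metric of nonpositive curvature (Example \ref{six}). On the other side, asymptotic cones see exactly the class $\No$. Following \cite{Cor11}, a \emph{cone bilipschitz equivalence} is a map inducing bilipschitz homeomorphisms between all asymptotic cones.

\begin{thm}\label{cones}
For a triangulable group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] some asymptotic cone of $G$ is bilipschitz to a CAT(0) space;
\item[(ii)] $G$ is cone bilipschitz equivalent to a Hadamard manifold;
\item[(iii)] $G$ is in $\No$.
\end{itemize}
\end{thm}

For example, let $(t,s)\in\R^2$ act on $\R^2$ by $e^t\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. The group $\R^2\rtimes\R^2$ is cone bilipschitz equivalent to $\HH^3\times\R$. Since it violates (b), it is not quasi-isometric to any CAT(0) space.

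The proof of (b) goes as follows. Using amenability, we move the base point so that several cosets of $A$ become genuine flats in an ultralimit. The region where two flats are close is convex, whereas a failure of (b) bends it logarithmically. Passing to limits to produce flats goes back to Kleiner \cite{Kl}, and our volume estimate is an explicit form of the stability of top-dimensional quasi-flats, for which see \cite{KL}. The spaces of Theorem \ref{main}(2) are twisted versions of the warped products of Bishop and O'Neill \cite{BO}. Like the exotic hyperbolic spaces of Monod and Py \cite{MP}, they are thickenings of a smooth orbit.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Asymptotic cones and weights}

\subsection{Tools}
We use the following results, and refer to \cite{BH} for CAT(0) geometry.

\begin{itemize}
\item[(F1)] The asymptotic cones of $G$ have covering dimension $k$ \cite{Cor08}.
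\item[(F2)] For $X\in\kr$, the distance $d(1,\exp X)$ is comparable to $\log(1+\|X\|)$, up to multiplicative and additive constants \cite{Gu,Os}.
\item[(F3)] $G$ is cone bilipschitz equivalent to $G_1=R\rtimes(G/R)$, where $G/R$ acts on each $\kr_\lambda$ by the scalar $e^\lambda$. The exponential radical of $G_1$ is $R$ \cite{Cor11}.
\item[(F4)] A Lipschitz map from a subset of a Euclidean space to a complete CAT(0) space extends to the whole space with the same constant \cite{LS}.
\item[(F5)] If $G$ is in $\No$ and $A$ acts diagonalizably on $\kr$, then $G$ has a left-invariant metric of nonpositive curvature \cite{AW}.
\end{itemize}

\begin{lem}\label{commute}
If $0$ is in the convex hull of the weights, there are pairwise commuting nonzero vectors $x_i\in\kr_{\lambda_i}$, $1\le i\le m$, such that $\{\lambda_1,\dots,\lambda_m\}$ is minimal among sets having $0$ in their convex hull.
\end{lem}
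\begin{proof}
Let $(\kr^j)$ be the descending central series of $\kr$. Consider the pairs $(\lambda,j)$ with $\kr^j\cap\kr_\lambda\ne0$, and the nonnegative families $(c_{\lambda,j})$ indexed by these pairs with $\sum c_{\lambda,j}\lambda=0$ and $\sum c_{\lambda,j}j=1$. They form a nonempty compact set. Choose one minimizing $\sum c_{\lambda,j}$, and pick a nonzero vector in $\kr^j\cap\kr_\lambda$ for each pair in its support.

Suppose that the vectors attached to $(\lambda,i)$ and $(\mu,j)$ do not commute. Then $(\lambda+\mu,i+j)$ is one of our pairs. Lowering $c_{\lambda,i}$ and $c_{\mu,j}$ by a small amount, and raising $c_{\lambda+\mu,i+j}$ by the same amount, contradicts minimality. So the vectors commute, and we pass to a minimal subfamily.
\end{proof}

\subsection{Proof of Theorem \ref{cones}}
By (F3) and (F5), (iii) implies (ii), which clearly implies (i). Assume (i). By (F3), we can suppose $G=G_1$. Let $Z$ be a cone that is bilipschitz to a CAT(0) space; it is complete and contractible.

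The cone of $G/R$ is a Lipschitz retract of $Z$. By Pansu \cite{Pan}, it is a Carnot group of dimension $k$, whose Hausdorff dimension exceeds $k$ unless $G/R$ is abelian. Exponential coordinates give an embedding $\iota$ of $[0,1]^k$ into this group, which is $\theta$-H\"older for some $\theta>0$. On a grid of mesh $1/n$, it is $O(n^{1-\theta})$-Lipschitz. Extending by (F4) and retracting, we get a Lipschitz map within $O(n^{-\theta})$ of $\iota$. For large $n$ its image has nonempty interior, by degree theory. Hence $A=G/R$ is abelian.

Suppose that (a) fails, and take $x_i,\lambda_i$ from Lemma \ref{commute}. For $e\in\{0,1\}^m$ and $a\in A$, let $\phi_e(a)\in Z$ be the class of the family
$$t\mapsto\exp\Big(\mathrm{e}^t\sum e_ix_i\Big)\cdot(ta).$$
Each $\phi_e$ is a Lipschitz section of the projection $Z\to A$. By (F2), up to multiplicative constants,
\begin{equation}\label{dist}
d(\phi_e(a),\phi_{e'}(a))\simeq\max_{i:\,e_i\ne e'_i}(1-\lambda_i(a))_+.
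\end{equation}
Write $A=V\oplus W$ with $W=\bigcap\ker\lambda_i$. Then $\Delta=\{v\in V:\lambda_i(v)\le1\ \forall i\}$ is an $(m-1)$-simplex. In $\{0,1\}^m\times\Delta$, identify $(e,v)$ with $(e',v)$ when $\lambda_i(v)=1$ for all $i$ with $e_i\neq e_i'$. The quotient is the boundary $\partial D$ of an $m$-dimensional cross-polytope $D$. By (\ref{dist}), the formula $u(e,v,w)=\phi_e(v+w)$ defines a continuous map $\partial D\times W\to Z$, and $u(\partial D\times\{w\})$ is uniformly close to $\phi_0(w)$.

Let $B$ be a large ball in $W$. For $w\in\partial B$, contract $u(\partial D\times\{w\})$ to $\phi_0(w)$ along the CAT(0) geodesics. This yields a continuous map $u$ from the $k$-sphere $S=\partial(D\times B)$ to $Z$, which sends $D\times\partial B$ far away from $\phi_0(0)$.

Let $U\subset S$ be a small open ball around $(0,0,0)$. By (\ref{dist}), each point of $u(U)$ has exactly one preimage. So the degree one map $S\to S/(S\smallsetminus U)\simeq S^k$ factors through a continuous map $u(S)\to S^k$. By (F1), the latter extends to $Z$ \cite[Theorem 3.2.10]{En}. This contradicts the contractibility of $Z$.\qed

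\section{Flats}

In this section, $G=R\rtimes A$ is in $\No$, and $f:G\to X$ is a quasi-isometry onto a complete CAT(0) space. We fix a Euclidean norm $|\cdot|$ on $A$ and denote by $B(r)$ its centered ball of radius $r$. There is $L$ such that all the maps $a\mapsto f(ga)$ are $(L,L)$-quasi-isometric embeddings of $A$. The letters $C,c$ denote positive constants depending only on $G$ and on the quasi-isometry constants of $f$.

Being solvable, $G$ has a right-invariant finitely additive probability measure $\mathbf m$, defined on all subsets. We fix one.

\subsection{A retraction}

\begin{lem}\label{retr}
There is a smooth Lipschitz retraction $P:G\to A$ such that $\|\Lambda^kdP_g\|\le C\mathrm{e}^{-c\,d(g,P(g))}$ for all $g\in G$.
\end{lem}
\begin{proof}
Choose a scalar product on $\kr$ with $\langle[H_0,Y],Y\rangle\ge c\|Y\|^2$. For $g=a\exp Y$, define $\tau(g)$ by $\|\mathrm{e}^{-\tau(g)\ad H_0}Y\|=1$, with $\tau=-\infty$ on $A$. Let $\chi$ be a smooth function with $\chi(\tau)=0$ for $\tau\le0$ and $\chi(\tau)=\tau$ for $\tau\ge1/2$. Set $P(g)=a+\chi(\tau(g))H_0$.

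The map $P$ commutes with left translations by $A$, and $\{\tau\le1\}$ is compact modulo $A$. So we can suppose $\tau=\tau(g)\ge1$, and then $d(g,P(g))\le C\tau$. Near $g$, the map $P$ is unchanged by right translation by $(\tau-1)H_0$, which takes $g$ to a point $g'$ with $\tau(g')=1$. In the left-invariant trivialization, this translation is the identity on $\ka$ and contracts $\kr$ by a factor $C\mathrm{e}^{-c\tau}$. Moreover $dP_{g'}$ is bounded and kills $H_0$, so it has rank less than $k$ on $\ka$. Both assertions follow.
\end{proof}

\subsection{Almost affine cosets}

\begin{defn}
An element $g\in G$ is \emph{$(\eps,r)$-affine} if there is a Euclidean norm $\|\cdot\|$ on $A$, $L$-bilipschitz to $|\cdot|$, such that
$$\big|d(f(ga),f(gb))-\|a-b\|\big|\le\eps r\quad\forall a,b\in B(r).$$
\end{defn}

\begin{lem}\label{affine}
For every $\eps>0$, the measure of the set of $(\eps,r)$-affine elements tends to $1$ when the integer $r$ tends to infinity.
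\end{lem}
\begin{proof}
Set $\sigma(b)^2=\int d(f(g),f(gb))^2\,d\mathbf m(g)$. By invariance and the Minkowski inequality, $\sigma$ is subadditive on $A$, so $\sigma(rb)/r$ converges. For $a,b\in A$, set $x_j=f(g\cdot r(a+jb))$ and
$$\kappa_r(g;a,b)=r^{-2}\big(2d(x_0,x_1)^2+2d(x_1,x_2)^2-d(x_0,x_2)^2\big)\ge0.$$
Its mean is $r^{-2}(4\sigma(rb)^2-\sigma(2rb)^2)$, which tends to zero. So $\kappa_r(\cdot\,;a,b)$ tends to zero in measure.

If the lemma fails, a diagonal argument provides $r_n\to\infty$ and elements $g_n$, not $(\eps,r_n)$-affine, with $\kappa_{r_n}(g_n;a,b)\to0$ on a dense set of pairs $(a,b)$. The maps $a\mapsto f(g_n\cdot r_na)$ into $(X,d/r_n)$ have an ultralimit $\phi$. It is an $L$-bilipschitz embedding of $A$ into a CAT(0) space, and it preserves midpoints.

The functions $t\mapsto d(\phi(a+tb),\phi(a'+tb))$ are convex and bounded, hence constant. So $\phi$ induces a norm on $A$. As the image of $\phi$ is convex, this norm is CAT(0), hence Euclidean. The convergence is uniform on $B(1)$, a contradiction.
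\end{proof}

\subsection{Almost flat cosets}

\begin{defn}
An element $g\in G$ is \emph{$(D,T)$-flat} if there is a map $h$ from the centered ball of radius $T$ in Euclidean $k$-space to $X$ such that
\begin{itemize}
\item $h$ distorts distances by at most $1/T$, and $d(h(0),f(g))\le D$;
\item $f(ga)$ is within $D$ of the image of $h$ for all $a\in B(T/D)$.
\end{itemize}
\end{defn}

\begin{lem}\label{flat}
There is $D$ such that, for all large $T$, the set of $(D,T)$-flat elements has measure at least $9/10$.
\end{lem}
\begin{proof}
Fix $T$, then $\theta\le1/(4T^2)$, then a small $\eps$, and finally a large $r$. Let $g$ be $(\eps,3r)$-affine. We show that $ga$ is $(D,T)$-flat for at least $97\%$ of the integer points $a$ of $B(r/2)$. Averaging over these points and using invariance and Lemma \ref{affine} then proves the lemma. Replacing $f$ by $f(g\,\cdot)$, we suppose $g=1$.

\emph{Step 1: a filling.} On a maximal $\sqrt\eps r$-separated subset of $B(3r)$, the map $f$ is $(1+C\sqrt\eps)$-Lipschitz for $\|\cdot\|$. Multiply the norm by this factor, and use (F4) to get a $1$-Lipschitz extension $h:A\to X$. On $B(3r)$ we have
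$$d(h(x),f(x))\le C\sqrt\eps r,\qquad d(h(x),h(y))\ge\|x-y\|-C\sqrt\eps r.$$
Define
$$\Gamma=\{x\in B(r):\ d(h(x),h(y))\ge(1-\theta)\|x-y\|\ \ \forall y\in B(r)\}.$$

On a chord $s\mapsto y_0+se$ of $B(3r)$, with $\|e\|=1$, the function $\psi(s)=s-d(h(y_0),h(y_0+se))$ is nondecreasing, with total variation at most $C\sqrt\eps r$. By the maximal inequality, all its difference quotients based at $s$ are at most $\theta/2$, except for $s$ in a set of length $C\sqrt\eps r/\theta$. At any other $s$, we get
$$d(h(y_0+se),h(y_0+s'e))\ge(1-\theta/2)|s-s'|\quad\forall s'.$$
Using a finite $\theta/4$-dense set of directions $e$, we see that the relative volume of $B(r)\smallsetminus\Gamma$ tends to zero with $\eps$.

Let $\Gamma'$ be the set of $x\in\Gamma$ such that the $\|\cdot\|$-ball $B_x$ of radius $T$ about $x$ lies in $B(r)$ and in the $\theta$-neighborhood of $\Gamma$. The complement of $\Gamma'$ in $B(r)$ also has arbitrarily small relative volume. For $x\in\Gamma'$, the map $h$ distorts distances on $B_x$ by at most $2\theta T+2\theta\le1/T$.

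\emph{Step 2: most points are close to the filling.} Compose $h$ with a quasi-inverse of $f$ and interpolate on a triangulation of unit size. As $G$ is contractible and homogeneous, this gives a $C$-Lipschitz map $u:B(r)\to G$ with $d(f\circ u,h)\le C$. Set $p=P\circ u$ and $\varrho(x)=d(u(x),p(x))$. The map $p$ is $C$-Lipschitz and moves points by at most $C\sqrt\eps r$, so its image contains $B(3r/4)$. By Lemma \ref{retr}, its Jacobian is at most $C\mathrm{e}^{-c\varrho}$.

By the area formula, there is a constant $t_0$, independent of $T$, such that $p(\{\varrho>t_0\})$ has at most $1\%$ of the volume of $B(r/2)$. The same holds for $p(B(r)\smallsetminus\Gamma')$. So, outside a set of relative volume $2\%$, every $a\in B(r/2)$ can be written $a=p(x)$ with $x\in\Gamma'$ and $\varrho(x)\le t_0$. Fix such $a$ and $x$. From now on we absorb $t_0$ in $C$.

\emph{Step 3: so are all their neighbors.} Let $b\in A$ satisfy $|b-a|\le T/C_1$, where $C_1$ is a large constant. For $t\ge1$, set $Y_t=\{y\in B(r):d(u(y),b)\le t\}$. Since $x\in\Gamma$, every $y\in Y_t$ satisfies $\|y-x\|\le C(t+T/C_1)$. If $t\ge T/C_1$, this bounds the diameter of $Y_t$ by $Ct$. If $t\le T/C_1$, it shows that $Y_t\subset B_x$, where $h$ is almost isometric, and the diameter is again at most $Ct$. Thus $Y_t$ has volume at most $Ct^k$ for all $t\ge1$.

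The unit ball about $b$ is covered by $p$. A preimage $y$ of one of its points, with $j-1\le\varrho(y)<j$, lies in $Y_{j+C}$. By the area formula,
$$1\le C\sum_{j\ge1,\ Y_{j+C}\ne\emptyset}j^k\mathrm{e}^{-cj}.$$
Hence $Y_{t_1}$ is nonempty for some constant $t_1$. For large $T$ it is contained in $B_x$, so $f(b)$ is within $C$ of $h(B_x)$.

Therefore, for a suitable constant $D$, every point in a unit cube containing $a$ is $(D,T)$-flat. This proves the claim about integer points.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
After completing the CAT(0) space, Theorem \ref{cones} places us in the setting of this section. Let $\lambda$ be a weight. Take a common eigenvector $X_1\in\kr_\lambda$ of $A$, of norm one, and an arbitrary nonzero $X_2\in\kr_\lambda$. Set $v_0=1$ and $v_i=\exp X_i$.

By Lemma \ref{affine}, choose $r_j\to\infty$ such that the elements that are not $(1/j,r_j)$-affine have measure at most $2^{-j-2}$. By Lemma \ref{flat} and right-invariance, for every large integer $T$ there is $g_T$ that is $(1/j,r_j)$-affine for all $j\le T$, and such that $g_Tv_0$, $g_Tv_1$ and $g_Tv_2$ are $(D,T)$-flat.

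Pass to an ultralimit of the pointed spaces $(X,f(g_T))$, without rescaling. The maps $f(g_T\,\cdot)$ converge to a quasi-isometric embedding $f'$ of $G$ into a CAT(0) space. This space contains $k$-flats $E_0,E_1,E_2$ such that $f'(v_iA)$ lies in the $D$-neighborhood of $E_i$. A quasi-isometric embedding of $\R^k$ into itself is coarsely onto, so $f'(v_iA)$ and $E_i$ are at finite Hausdorff distance.

Let $q:A\to E_0$ be a quasi-isometry close to $f'$, and take $q(0)$ as the origin of $E_0$. Along a subsequence, $q(r_j\,\cdot)/r_j$ converges uniformly on $B(1)$ to a map that is isometric for some Euclidean norm on $A$. This limit is the restriction of a linear isomorphism $\ell$.

For $i=1,2$ and a large $D'$, consider the closed convex set
$$K_i=\{x\in E_0:d(x,E_i)\le D'\}.$$
A subset of $A$ lies at bounded distance from $v_iA$ if and only if it is contained in one of the sets
$$O_i(t)=\{a\in A:\|\mathrm{e}^{-\ad a}X_i\|\le t\}.$$
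So $K_i$ contains $q(O_i(1))$, and lies in a bounded neighborhood of some $q(O_i(t))$. Now $\|\mathrm{e}^{-\ad a}X_i\|$ equals $\mathrm{e}^{-\lambda(a)}$ up to a polynomial factor in $|a|$. Hence, near the origin, $K_i/r_j$ converges to the half-space $\ell(\{\lambda\ge0\})$, which is therefore the recession cone of $K_i$.

A closed convex set whose recession cone is a half-space is a translate of that half-space. So $K_1$ and $K_2$ are at finite Hausdorff distance. Since $\ker\lambda\subset O_1(1)$, it follows that $\ker\lambda\subset O_2(t)$ for some $t$. Thus the polynomial map $a\mapsto\mathrm{e}^{-\ad a}X_2$ is bounded on $\ker\lambda$, hence constant. This proves (b).\qed

\section{Construction of CAT(0) spaces}

In this section $G=R\rtimes A$ is in $\Ni$ and $R$ is metabelian. We thicken $G$ so that the generators of $R$ become infinitely long along the flats. This makes the brackets negligible at the places where the curvature vanishes.

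\subsection{The base}
Set $K=1000$. By (a), we can choose the scalar product of $A$ so that $\langle\lambda,\mu\rangle\ge5K$ for all weights $\lambda,\mu$: add a large multiple of $\lambda(H_0)\mu(H_0)$ to any scalar product on the dual. Consider the Riemannian product
$$\widehat B=A\times\prod_\lambda\HH^2,$$
with one hyperbolic plane for each weight. On the $\lambda$-th plane we use Fermi coordinates about a geodesic, so that its metric is $g_\lambda=ds_\lambda^2+\cosh^2s_\lambda\,dt_\lambda^2$. Let $\delta>0$ be small. An element $a\in A$ acts on $\widehat B$ by translating the first factor and adding $\delta\lambda(a)$ to $t_\lambda$. We view $\lambda$ as a parallel $1$-form on $\widehat B$, and define the $A$-invariant functions
$$y_\lambda=\sinh s_\lambda,\qquad z_\lambda=t_\lambda-\delta\lambda(a),\qquad w=\sum_\lambda(\cosh s_\lambda\cosh z_\lambda-1).$$
Here $\cosh s_\lambda\cosh z_\lambda$ is the hyperbolic cosine of the distance to the point of parameter $\delta\lambda(a)$ on the axis, so $w$ is convex. Consider the convex sets
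$$B=\{Kw\le3,\ y_\lambda>0\ \forall\lambda\}\quad\subset\quad B^+=\{Kw<4,\ y_\lambda>0\ \forall\lambda\}.$$
For $\epsilon\in\{0,1\}$, define on $B^+$ a $1$-form and a quadratic form by
$$\varphi_{\lambda,\epsilon}=K\,dw-\lambda-\epsilon\frac{dy_\lambda}{y_\lambda},\qquad Q_{\lambda,\epsilon}=K\nabla^2w+\varphi_{\lambda,\epsilon}^2+\epsilon\frac{dy_\lambda^2}{y_\lambda^2}.$$

\begin{lem}\label{base}
For a small enough $\delta$, the following hold on $B^+$.
\begin{enumerate}
\item The forms $\lambda^2$, $dw^2$, $\epsilon\,dy_\lambda^2/y_\lambda^2$, and $dy_\mu^2$, $y_\mu^2\mu^2$ for all weights $\mu$, are bounded by a constant times $Q_{\lambda,\epsilon}$.
\item $\nabla\varphi_{\lambda,\epsilon}+\varphi_{\lambda,\epsilon}^2\ge\frac12Q_{\lambda,\epsilon}$.
\item $\langle\varphi_{\lambda,\epsilon},\varphi_{\mu,\epsilon'}\rangle\ge1$.
\item $\langle dw,\varphi_{\lambda,\epsilon}\rangle\ge1/2$ where $Kw=3$.
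\end{enumerate}
\end{lem}
\begin{proof}
Omit the index $\lambda$. A computation in the hyperboloid model gives
$$\nabla^2(\cosh s\cosh z)=\cosh s\cosh z\,(ds^2+dz^2+y^2dt^2)-2y\sinh z\;ds\cdot\delta\lambda.$$
On $B^+$ we have $y,|\sinh z|\le1/10$, and $dt=dz+\delta\lambda$. It follows that
$$\nabla^2w\ge\frac13\sum_\mu(ds_\mu^2+dz_\mu^2+\delta^2y_\mu^2\mu^2),\qquad dw^2\le10\,w\,\nabla^2w.$$
Hence $\lambda^2\le3(\varphi^2+K^2dw^2+\epsilon\,dy^2/y^2)\le120\,Q$, and (1) follows.

Since $\nabla^2y=y\,g_\lambda$, we have $\nabla\varphi+\varphi^2=Q-\epsilon g_\lambda$. Moreover
$$g_\lambda\le9\nabla^2w+3\delta^2\lambda^2\le(9/K+360\,\delta^2)Q,$$
which gives (2).

Finally, $\|dw\|^2\ge w$ and $\langle dw,dy/y\rangle=\cosh s\cosh z\le2$. Also $\langle dw,\lambda\rangle=O(\delta)$, and every $\lambda$ is orthogonal to every $dy_\mu$. So the product in (3) is at least $5K-4K-O(\delta)$, and the one in (4) is at least $3-2-O(\delta)$.
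\end{proof}

We now fix $\delta$.

\subsection{The total space}
By (b), an element $a\in A$ acts on $\kr_\lambda$ by $\lambda(a)(1+\nu)$, where $\nu$ is nilpotent and independent of $a$. Choose a basis $(e_i)$ of $\kr$, with $e_i\in\kr_{\lambda_i}$, containing a basis of $[\kr,\kr]$ and making $\nu$ triangular. Set $\epsilon_i=0$ if $e_i\in[\kr,\kr]$, and $\epsilon_i=1$ otherwise. Write $\nu e_j=\sum\nu_{ij}e_i$ and $[e_j,e_l]=\sum b_{ijl}e_i$. Then:
\begin{itemize}
\item if $\nu_{ij}\neq0$, then $\lambda_i=\lambda_j$ and $\epsilon_i\le\epsilon_j$;
\item if $b_{ijl}\ne0$, then $\lambda_i=\lambda_j+\lambda_l$, $\epsilon_i=0$ and $\epsilon_j+\epsilon_l\ge1$.
\end{itemize}
The last inequality is where we use that $R$ is metabelian. Rescale the basis to make $\nu$ small, and then shrink all the $e_i$ with $\epsilon_i=1$ by a common factor. This makes all $|\nu_{ij}|$ and $|b_{ijl}|$ smaller than any prescribed $\eta>0$.

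The group $G$ acts on $M^+=R\times B^+$ by $(n'a')(n,b)=(n'a'na'^{-1},a'b)$. The map $\pi:M^+\to G$ sending $(n,b)$ to $na$, where $a$ is the first coordinate of $b$, is equivariant. Let $\vartheta_i$ be the pullback by $\pi$ of the left-invariant form that is dual to $e_i$ and vanishes on $\ka$. Write $y_i,\varphi_i,Q_i$ for $y_{\lambda_i},\varphi_{\lambda_i,\epsilon_i},Q_{\lambda_i,\epsilon_i}$. We endow $M^+$ with the $G$-invariant metric
$$g_{\widehat B}+\sum\theta_i^2,\qquad\theta_i=\mathrm{e}^{Kw}y_i^{-\epsilon_i}\vartheta_i.$$
The structure equations are
\begin{equation}\label{struct}
d\theta_i=\sum_jS_{ij}\wedge\theta_j-\frac12\sum_{j,l}c_{ijl}\,\theta_j\wedge\theta_l,
\end{equation}
where
$$S_{ij}=\delta_{ij}\varphi_i-\nu_{ij}y_i^{\epsilon_j-\epsilon_i}\lambda_i,\qquad c_{ijl}=b_{ijl}\mathrm{e}^{-Kw}y_j^{\epsilon_j}y_l^{\epsilon_l}.$$
The slices $\{n\}\times B^+$ are totally geodesic. The shape operators of the fibers $R\times\{b\}$ are given by the symmetric part $\Sigma$ of the matrix of $1$-forms $S$.

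\begin{prop}\label{curv}
If $\eta$ is small enough, $M^+$ has nonpositive sectional curvature.
\end{prop}

The computation is postponed to Appendix \ref{ap}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\psi$ be a function on $B^+$, viewed on $M^+$. Its Hessian is the direct sum of its Hessian on $B^+$ and of $\langle d\psi,\Sigma\rangle$ on the fibers. Take $\eta$ small. By Lemma \ref{base}(4), $w$ is convex on $M^+$ near $\{Kw=3\}$. The function $\psi_\lambda=\mathrm{e}^{Kw-\lambda(a)}/y_\lambda$ has logarithmic differential $\varphi_{\lambda,1}$, so it is convex on $M^+$ by Lemma \ref{base}(2,3).

Thus $M_T=\{Kw\le3,\ \psi_\lambda\le T\ \forall\lambda\}$ is locally convex in $M^+$. It is the product of $R$ with a closed convex subset of $\widehat B$, so it is contractible for large $T$. It is complete, because the $y_\lambda$ are bounded below on its part lying over any bounded subset of $\widehat B$. By Proposition \ref{curv} and the Cartan--Hadamard theorem, $M_T$ is CAT(0). The inclusions $M_T\subset M_{T'}$ send geodesics to local geodesics, so they are isometric. Hence the union $M=R\times B$ is CAT(0), and so is its completion $X$.

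The quotient $G\backslash M=A\backslash B$ is a bounded convex region in the coordinates $(s_\lambda,z_\lambda)$. Moving in the slices towards a fixed point of this region shows that, for every $\eps>0$, the space $M$ lies within $\eps$ of the orbit of a compact set. Moreover $\pi$ is Lipschitz, since $\mathrm{e}^{Kw}y_i^{-\epsilon_i}\ge1$. It follows that bounded subsets of $M$ are totally bounded. So $X$ is proper, and the action on $X$ is continuous, proper and cocompact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the Milnor--\v Svarc lemma and Theorem \ref{main}, only (iii)$\Rightarrow$(ii) in the algebraic case remains. There $\ka$ contains the nilpotent parts of its elements. All weights vanish on these, so they centralize $\kr$ by (b). Hence $A$ acts diagonalizably, and (F5) applies.
\end{proof}

\begin{ex}\label{six}
Let $\kr$ have basis $(x,x',y,z)$ with only nonzero bracket $[x,y]=z$. Let $(\alpha,\beta)\in\R^2$ act by
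$$x\mapsto\alpha(x+x'),\quad x'\mapsto\alpha x',\quad y\mapsto\beta y,\quad z\mapsto(\alpha+\beta)z.$$
The resulting $6$-dimensional group is in $\Ni$, so it acts properly and cocompactly on a proper CAT(0) space. The elements of $\kr_\alpha$ commuting with the other weight spaces form the line $\R x'$, which has no invariant complement. The classification in \cite{AW} requires such a complement, so the group has no left-invariant metric of nonpositive curvature.
\end{ex}

\appendix

\section{Computation of the curvature}\label{ap}

We prove Proposition \ref{curv}. Constants in $O(\cdot)$ are uniform on $M^+$ and independent of $\eta$. Consider two tangent vectors $u+U$ and $u'+U'$, with $u,u'$ tangent to the slice and $U,U'$ tangent to the fiber. Set $U_i=\theta_i(U)$, $U'_i=\theta_i(U')$, and
$$\xi_i=U'_iu-U_iu',\qquad\omega_{ij}=U_iU'_j-U_jU'_i.$$
For all indices $i,j,l$ we have the Pl\"ucker relation
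\begin{equation}\label{pl}
\xi_i\omega_{jl}+\xi_j\omega_{li}+\xi_l\omega_{ij}=0.
\end{equation}

Let $\kappa$ be the unnormalized sectional curvature of our pair, and let $\kappa_B\le0$ be that of $(u,u')$ in $\widehat B$. Express $\kappa$ by the Riccati, Gauss and Codazzi equations of the fibers. The terms that involve neither $\nu$ nor $b$ are those of a multiply warped product:
$$\kappa_B-\sum_i(\nabla\varphi_i+\varphi_i^2)(\xi_i,\xi_i)-\sum_{i<j}\langle\varphi_i,\varphi_j\rangle\,\omega_{ij}^2.$$
By Lemma \ref{base}(2,3), their sum is at most $-N^2/2$, where
$$N^2=\sum_iQ_i(\xi_i)+\sum_{i<j}\omega_{ij}^2.$$
It is enough to show that each remaining term is $O(\eta N^2)$. By Lemma \ref{base}(1), for all $i$ and all weights $\mu$,
\begin{equation}\label{ctl}
\lambda_i(\xi_i),\quad dw(\xi_i),\quad dy_\mu(\xi_i),\quad y_\mu\,\mu(\xi_i),\quad\epsilon_i\frac{dy_i}{y_i}(\xi_i)\quad\text{are }O(N).
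\end{equation}

\subsection*{Riccati terms}
These are the remaining terms of $\nabla\Sigma+\Sigma^2$, evaluated on $(\xi_i,\xi_j)$; the covariant derivative includes a commutator with the skew part of $S$. They only involve indices with the same weight $\lambda=\lambda_i=\lambda_j$. Up to constants and to the order of the factors, they are of the form
$$O(\eta)\,\lambda\otimes\lambda,\qquad O(\eta)\,dy_\lambda\otimes\lambda,\qquad\nu_{ij}y_\lambda^{\epsilon_j-\epsilon_i}\,\lambda\otimes\varphi_l\quad(l\in\{i,j\}).$$
All are $O(\eta N^2)$ by (\ref{ctl}). Indeed, if $\epsilon_i=\epsilon_j=1$, then $dy_\lambda/y_\lambda$ is controlled on both vectors. If $\epsilon_i<\epsilon_j$, the factor $y_\lambda$ turns it into $dy_\lambda$.

\subsection*{Commutator terms}
These are multiples of $\langle[\Sigma(u),\Sigma(u')]U,U'\rangle$. Within a weight $\lambda$, we have $\varphi_i-\varphi_j=(\epsilon_j-\epsilon_i)dy_\lambda/y_\lambda$. So they are sums of terms
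$$O(\eta)\,(dy_\lambda\wedge\lambda)(u,u')\,\omega_{ij}=O(\eta)\,(dy_\lambda\wedge\lambda)(\xi_i,\xi_j),\qquad\lambda_i=\lambda_j=\lambda,$$
and (\ref{ctl}) applies.

\subsection*{Gauss terms}
These are quadratic in $\omega$. Their coefficients are either quadratic in the $c_{ijl}$, or are $O(\eta)$ times $\langle\lambda,\mu\rangle$ or $\langle\lambda,\varphi_i\rangle$. The last product is bounded, since $\lambda$ is orthogonal to every $dy_\mu$. So these terms are $O(\eta N^2)$.

\subsection*{Codazzi terms}
The Christoffel symbols of a fiber are linear combinations of the $c$'s with the same three indices. So each Codazzi term has the form $O(c)\,\ell(\xi_i)\,\omega_{jl}$. Here $c$ is the structure constant of a bracket between weights $\alpha$ and $\beta$, the triple $(\lambda_i,\lambda_j,\lambda_l)$ is a permutation of $(\alpha,\beta,\alpha+\beta)$, and $\ell$ is one of the following:
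\begin{itemize}
\item the form $dw$;
\item the form $dy_m/y_m$, where $m$ is an index of $c$ with $\epsilon_m=1$;
\item a linear combination of $\alpha$ and $\beta$.
\end{itemize}
The first case follows from (\ref{ctl}). So does the second, since $c$ then contains the factor $y_m$.

In the third case, one of the two vectors in the bracket lies outside $[\kr,\kr]$. Say that it has weight $\alpha$, so that $c=O(\eta y_\alpha)$. If $\lambda_i$ is $\beta$ or $\alpha+\beta$, then $\ell$ is a combination of $\lambda_i$ and $\alpha$, and $y_\alpha\ell(\xi_i)=O(N)$ by (\ref{ctl}). Otherwise $\{\lambda_j,\lambda_l\}=\{\beta,\alpha+\beta\}$, and (\ref{pl}) replaces our term by two terms of the kind just treated.

Thus $\kappa\le-N^2/2+O(\eta N^2)$, which is nonpositive for small $\eta$.\qed

\end{document}
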